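\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{lm}[thry]{Lemma}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\L{{\mathcal L}}
\def\O{{\mathcal O}}
\def\M{{\mathcal M}^{\rm si}}
\def\ddb{i\partial\bar\partial}
\def\st{{\rm st}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\pf{\noindent{\bf Proof: }}

\begin{document}

\title{Compact families of holomorphic bundles on balanced manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact subspace of the moduli space of simple holomorphic bundles on a compact balanced manifold belongs to Fujiki's class $\mathcal C$. The bundles need not be stable, and the manifold itself need not belong to $\mathcal C$. For an arbitrary compact family of bundles, we construct on the space of its isomorphism classes a closed positive current which is strictly positive on a dense open set. The method is to stabilize the whole family by elementary transformations on a blow-up, and to integrate a power of the resulting Petersson-Weil form over the space of these transformations. As an application we describe the bundles of any rank on the product of any non-K\"ahlerian surface with a K\"ahler or balanced manifold. This answers a question of Teleman.
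\end{abstract}

\maketitle
\tableofcontents

\section{Summary of results}

Teleman's article \cite{Te1} is built around a principle and a question:

\medskip
\noindent{\bf P:} {\it The good geometric properties of a compact complex manifold pass to the spaces which parameterize bundles on it.}

\medskip
\noindent{\bf Q:} {\it What are the families of bundles on a non-algebraic manifold which are parameterized by a compact algebraic variety? What are the families on a non-K\"ahlerian surface which are parameterized by a compact K\"ahler manifold?}
\medskip

The two are linked by the fact that a bundle $\E$ on $X\times Y$ can be read as a family $(\E^y)_{y\in Y}$ of bundles on $X$, or as a family $(\E_x)_{x\in X}$ of bundles on $Y$. For $Y$ K\"ahler and $\E_x$ generically stable, Teleman extended the Petersson-Weil form to a closed positive current on $X$. He deduced that such a family is everywhere degenerate when $X$ is a non-K\"ahlerian surface, and he answered the second part of {\bf Q} for rank 2 and algebraic dimension $a(X)=0$. His motivation was the classification of class VII surfaces (see also \cite{Te2}), whose completion has recently been announced \cite{OA}.

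The known forms of {\bf P} closest to our results are the following.
\begin{enumerate}
\item If $Y$ is projective, the moduli space $\M(Y)$ of simple bundles is an algebraic space \cite{AK}, so its compact subspaces are Moishezon.
\item If $Y$ is K\"ahler, or only balanced, the Petersson-Weil metric on the moduli space of {\it stable} bundles is K\"ahler \cite{ST}, \cite{LT}. For its extension as a current, and for limits of stable bundles, see \cite{Te1}, \cite{BS}, \cite{GSTW}, \cite{Zh}.
\item If $Y$ belongs to Fujiki's class $\mathcal C$, i.e. is bimeromorphic to a compact K\"ahler manifold, then so do the irreducible components of its Douady space \cite{Fu}.
\end{enumerate}

Recall that an $m$-dimensional manifold is {\it balanced} if it has a Hermitian metric $\omega$ with $d\omega^{m-1}=0$ \cite{Mi}. This class is much larger than $\mathcal C$. It contains the twistor spaces of compact anti-self-dual 4-manifolds, the compact quotients of complex Lie groups by lattices, and the Calabi-Yau threefolds of Clemens and Friedman \cite{FLY}.

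Our purpose is to show that the K\"ahlerian form of {\bf P} needs neither the stability of the bundles nor a K\"ahler metric on $Y$. There are three obstacles.
\begin{enumerate}
\item An unstable bundle has no Hermite-Einstein metric, so there is no Petersson-Weil form to start from.
\item Harder-Narasimhan filtrations lead to singular sheaves, and for sheaves on a balanced manifold the statement we are after is false. Indeed, $Y$ itself parameterizes the stable sheaves ${\mathcal I}_y$.
\item On a non-K\"ahlerian parameter space the masses of powers of closed positive currents are not controlled by cohomology (compare \cite{BGL}, \cite{XZ}).
\end{enumerate}

All manifolds below are connected. We first specify what we mean by the space of isomorphism classes of a family.

\begin{dt}\label{defvar}
Let $\E$ be a holomorphic bundle on a product $X\times Y$ of compact complex manifolds. A {\rm variation map} of $(\E_x)_{x\in X}$ is a dominant meromorphic map $q:X\dashrightarrow B$ onto a compact manifold, with irreducible general fibre, which is holomorphic on a dense Zariski open set $U$ such that
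\begin{enumerate}
\item if $x,x'\in U$ and $q(x)=q(x')$, then $\E_x\simeq\E_{x'}$;
\item every isomorphism class in $U$ has finite image in $B$.
\end{enumerate}
\end{dt}

For balanced $Y$ such a map always exists (Proposition \ref{var}). Our main result is:

\begin{thry}\label{simple}
Let $Y$ be a compact balanced manifold, $X$ any compact complex manifold, and $\E$ a holomorphic bundle on $X\times Y$ such that every $\E_x$ is simple. Then the family has a variation map onto a compact K\"ahler manifold.
\end{thry}

The space $\M(Y)$ is locally Hausdorff, but in general not Hausdorff \cite{KO}, \cite{LT}. By a compact subspace we mean a reduced, irreducible, compact Hausdorff complex space with an injective holomorphic map to $\M(Y)$.

\begin{co}\label{subspace}
If $Y$ is a compact balanced manifold, every compact subspace of $\M(Y)$ belongs to the class $\mathcal C$.
\end{co}

Some hypothesis on $Y$ is necessary: certain moduli spaces of stable bundles on primary Kodaira surfaces are again primary Kodaira surfaces \cite{AMT}.

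With no assumption at all on the bundles we prove:

\begin{thry}\label{general}
Let $Y$ be a compact balanced manifold, $X$ any compact complex manifold, $\E$ any holomorphic bundle on $X\times Y$, and $q:X\dashrightarrow B$ a variation map. Then $B$ carries a closed positive $(1,1)$-current with $L^1$ coefficients which, on a dense open set, is locally bounded below by a Hermitian metric. In particular, $B$ is K\"ahlerian if $\dim B\leq 2$.
\end{thry}

For $X$ a surface, $Y$ K\"ahler and $\E_x$ generically stable, this is the degeneracy statement in Teleman's incompatibility theorem \cite[Theorem 1.5]{Te1}. When $\dim B\geq3$ and some $\E_x$ is not simple, we do {\it not} prove that $B$ belongs to $\mathcal C$; see section \ref{remarks}. Nor do we construct a compactification of the moduli space, as conjectured for K\"ahler manifolds in \cite{Te1}. None is needed here.

Theorem \ref{general} settles {\bf Q}, for all ranks and all algebraic dimensions:

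\begin{thry}\label{answer}
Let $\E$ be a holomorphic bundle on a product $X\times Y$ of compact complex manifolds. Suppose that one of the following holds:
\begin{enumerate}
\item $Y$ is projective;
\item $Y$ is balanced and $X$ is a surface with $b_1(X)$ odd;
\item $Y$ is balanced and $X$ has no non-zero closed positive $(1,1)$-current.
\end{enumerate}
Then there are a coherent sheaf $\A$ on $X$, a bundle $\B$ on $Y$, a dense Zariski open set $U\subset X$, and a morphism $\A\boxtimes\B\to\E$ which is surjective over $U\times Y$.
\end{thry}

Thus, over $U$, all the bundles $\E^y$ are quotients of one fixed coherent sheaf on $X$. They can move only through extensions and through modifications along subvarieties (Corollary \ref{factors}). The first case follows at once from Serre's theorems, and is included for comparison.

The proofs have two ingredients. In section \ref{stabsection} we blow up many points of $Y$, and show that a generic elementary transformation along the exceptional divisors makes each member of the family stable. These transformations are parameterized by a bundle $\pi:P\to X$ of products of projective spaces, so the stable locus of the new family meets {\it every} fibre of $\pi$. The idea of stabilizing a bundle on a blow-up is due, for surfaces, to Buchdahl \cite{Bu}. It is the analogue of the use of generic parabolic structures on curves.

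In section \ref{PW} we integrate a power of the Petersson-Weil form of the new family along $\pi$. For smooth K\"ahler forms this is a classical device, see Varouchas \cite{Va}. Here the form is singular and $P$ is not known to be K\"ahlerian. The appendix shows that the integral nevertheless converges and defines a closed current.

\section{Stabilization of a compact family}\label{stabsection}

We identify a balanced metric $\omega$ with the form $\Omega=\omega^{m-1}$. Every closed positive definite $(m-1,m-1)$-form arises in this way \cite{Mi}. The degree $\deg\L=\int c_1(\L)\wedge\Omega$ is a topological invariant.

In this section $X$ is a compact manifold, $(Y,\Omega_0=\omega_0^{m-1})$ is a compact balanced manifold, and $\E$ is a bundle of rank $r$ on $X\times Y$. We assume $m\geq2$. This is harmless, since pulling back to $Y\times\P^1$ affects neither simplicity nor isomorphism classes. The slope $\mu$ of $\E_x$ is independent of $x$.

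\subsection{Blowing up many points}

Fix a relatively compact coordinate cube $Q\subset Y$ and a Euclidean K\"ahler form $\beta$ with $\beta^{m-1}\leq\Omega_0$ on $Q$. For small $\rho>0$ choose points $p_1,\dots,p_N$ which are the centres of disjoint closed balls of radius $\rho$ in $Q$, with
\begin{equation}\label{packing}
N\geq c_0\,\rho^{-2m}.
\end{equation}
Here $c_0>0$ is independent of $\rho$. Let $\tau:\tilde Y\to Y$ be the blow-up at these points, and $D_1,\dots,D_N$ the exceptional divisors.

\begin{lm}\label{metric}
There is $\delta_0>0$, independent of $\rho$, with the following property. For $0<\delta\leq\delta_0\rho^{2m-2}$ the manifold $\tilde Y$ has a balanced metric $\Omega$ such that
$$\deg_\Omega\Big(\tau^*\L\big(-\sum a_iD_i\big)\Big)=\deg\L-\delta\sum a_i$$
for all $\L\in{\rm Pic}(Y)$ and all integers $a_i$.
\end{lm}

\pf On the blow-up of the unit ball, let $\gamma$ be a compactly supported Chern form of $\O(-D)$ which is positive on the exceptional divisor $D$. For $0<t\leq t_0$ the form $\beta+t\gamma$ is K\"ahler, and its $(m-1)$-st power has integral $t^{m-1}$ on $D$. Rescale this model to each of the $N$ balls. For $\delta_0=t_0^{m-1}$ and a suitable $t$ we get a K\"ahler form $\tilde\beta$ on $\tau^{-1}(Q)$, equal to $\beta$ outside the balls, with $\int_{D_i}\tilde\beta^{m-1}=\delta$. Put
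$$\Omega:=\tau^*(\Omega_0-\beta^{m-1})+\tilde\beta^{m-1}$$
over $Q$, and $\Omega:=\Omega_0$ elsewhere. This form is closed and positive definite, and $\deg_\Omega\O(D_i)=\delta$. Finally, $c_1(\L)$ has a representative which vanishes on the balls, so $\deg_\Omega\tau^*\L=\deg\L$.
\qed

\medskip
The total weight $N\delta$ can be of order $\rho^{-2}$. Since this tends to infinity, the exceptional divisors can outweigh any given instability. The next lemma prevents subsheaves from profiting from this weight by being singular at the points $p_i$.

\begin{lm}\label{orders}
There are constants $C_1,C_2>0$, independent of $x$ and $\rho$, with the following property. If $0<k<r$ and $s:\L\to\wedge^k\E_x$ is a non-zero morphism defined on a line bundle, then
$$e:=C_1-\deg\L\geq1,\qquad \sum_i{\rm ord}_{p_i}(s)\leq C_2\,\rho^{2-2m}\,e .$$
\end{lm}

\pf Fix a Hermitian metric on $\E$. In local trivializations of $\L$, the formula $\Theta_s=\frac1{2\pi}\ddb\log|s|^2$ defines a global closed current in the class $-c_1(\L)$. Since $X$ is compact, $\Theta_s\geq-C\omega_0$, where $C>0$ depends only on the curvature of $\E$. Put $C_1=1+C\int\omega_0\wedge\Omega_0$. The positive current $\Theta_s+C\omega_0$ then has mass $e-1$ against $\Omega_0$, so $e\geq 1$.

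For a fixed $C'$, the current $\Theta_s+C'\beta$ is closed and positive on $Q$, and its mass there is at most a constant times $e$. Its Lelong number at $p_i$ is ${\rm ord}_{p_i}(s)$. Apply Lelong's inequality on the $N$ disjoint balls and add.
\qed

\subsection{Generic elementary transformations}

Let $\pi:P\to X$ be the bundle whose fibre is
$$P_x=\P(\E_{x}(p_1))\times\dots\times\P(\E_{x}(p_N)),$$
where $\P$ denotes the space of lines. The fibre dimension is $d=N(r-1)$. For $\ell=(\ell_i)\in P_x$ set
$$\E_{x,\ell}:=\ker\Big(\tau^*\E_x\longrightarrow\bigoplus_i\big(\E_x(p_i)/\ell_i\big)\otimes\O_{D_i}\Big).$$
Let $(e_1,\dots,e_r)$ be a frame of $\E_x$ near $p_i$ with $e_1(p_i)\in\ell_i$, and let $t$ be a local equation of $D_i$. Then
\begin{equation}\label{frame}
(e_1,te_2,\dots,te_r)
\end{equation}
is a local frame of $\E_{x,\ell}$. The same construction, made with the tautological lines, gives a bundle on $P\times\tilde Y$ whose members are the $\E_{x,\ell}$. It can be carried out for a family over any complex space.

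An isomorphism $\E_{x,\ell}\simeq\E_{x',\ell'}$ gives, by Hartogs' theorem, an isomorphism $\E_x\simeq\E_{x'}$. The line $\ell_i$ is recovered as the image of $\E_{x,\ell}$ in $\tau^*\E_x|_{D_i}$. Therefore
\begin{equation}\label{recover}
\E_{x,\ell}\simeq\E_{x',\ell'}\iff(\E_x,\ell)\simeq(\E_{x'},\ell').
\end{equation}

\begin{thry}\label{stab}
The points $p_i$ and the balanced metric $\Omega$ on $\tilde Y$ can be chosen so that, for every $x\in X$, the bundle $\E_{x,\ell}$ is $\Omega$-stable for almost every $\ell\in P_x$.
\end{thry}

\pf For $r=1$ there is nothing to prove, so let $r\geq2$.

\medskip
\noindent Step 1. {\it Choice of the constants.} Put $C_3=C_1+r|\mu|$ and $A=r(C_3+1)$. For $0<k<r$ let ${\mathcal Q}_k$ be the relative Quot space of invertible subsheaves $\L\subset\wedge^k\E_x$, $x\in X$, with $\deg\L\geq C_1-2A$. It is a compact complex space by \cite[Proposition 2.12]{Te1}. Let $n_0\geq 0$ be an integer bounding the dimensions of the ${\mathcal Q}_k$. None of these data depends on $\rho$.

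Set $\delta=A/N$. By (\ref{packing}) we have $\delta\leq Ac_0^{-1}\rho^{2m}$, so for $\rho$ small enough
\begin{equation}\label{choice}
\delta\leq\delta_0\rho^{2m-2},\qquad 4C_2\,\delta\rho^{2-2m}\leq1,\qquad \delta n_0\leq1 .
\end{equation}
Fix such a $\rho$, and let $\Omega$ be given by Lemma \ref{metric}.

\medskip
\noindent Step 2. {\it The slope of a subsheaf.} By (\ref{frame}), the slope of $\E_{x,\ell}$ is $\mu'=\mu-A+A/r$. Let $\G\subset\E_{x,\ell}$ be a subsheaf of rank $k$, with $0<k<r$. Write $\det\G=\tau^*\L(-\sum a_iD_i)$. The morphism $\det\G\to\wedge^k\E_{x,\ell}$ gives, by Hartogs' theorem, a non-zero morphism $s:\L\to\wedge^k\E_x$. Put
$$\nu_i={\rm ord}_{p_i}(s),\qquad I(s,\ell)=\{i\ |\ s(p_i)\neq0,\ s(p_i)\wedge\ell_i=0\}.$$

Near $D_i$, the section $t^{a_i}\tau^*s$ lies in $\wedge^k\E_{x,\ell}$. This sheaf is generated by the $t^{k-1}e_J$ with $1\in J$ and the $t^ke_J$ with $1\notin J$. So $a_i+\nu_i\geq k-1$ in all cases, and $a_i\geq k$ if $s(p_i)\wedge\ell_i\neq0$. Hence
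$$\sum_i(k-a_i)\leq 2\sum_i\nu_i+|I(s,\ell)| .$$
With $e=C_1-\deg\L$, Lemma \ref{orders} and (\ref{choice}) give $2\delta\sum\nu_i\leq e/2$. Therefore
\begin{equation}\label{slope}
\deg_\Omega\G-k\mu'=\deg\L-k\mu-\frac{kA}{r}+\delta\sum_i(k-a_i)\leq-1-\frac e2+\delta\,|I(s,\ell)| .
\end{equation}
If $e\geq2A$, the right hand side is negative, because $\delta N=A$. Otherwise $s$ defines a point of the fibre ${\mathcal Q}_{k,x}$.

\medskip
\noindent Step 3. {\it Generic lines.} Fix $x$, $k$ and a set $I$ of $n_0+1$ indices. The pairs $(s,\ell)$ with $I\subset I(s,\ell)$ form a locally closed analytic subset of ${\mathcal Q}_{k,x}\times P_x$. Since $k<r$, for $s(p_i)\ne 0$ the condition $s(p_i)\wedge\ell_i=0$ confines $\ell_i$ to a proper linear subspace. Our subset therefore has dimension at most $n_0+d-(n_0+1)<d$, and its image in $P_x$ has measure zero.

For $\ell$ outside these finitely many null sets, $|I(s,\ell)|\leq n_0$ for all $k$ and all $s\in{\mathcal Q}_{k,x}$. The right hand side of (\ref{slope}) is then negative by (\ref{choice}).
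\qed

\section{The direct image of the Petersson-Weil current}\label{PW}

\subsection{The Petersson-Weil form over a balanced manifold}

We use the following standard facts \cite{KO}, \cite[Chapters 4 and 5]{LT}. The space $\M$ is covered by Hausdorff open sets which carry locally universal families, and the stable bundles form an open subset. Near a simple bundle $(F,\bar\partial)$, such a chart consists of the operators $\bar\partial_\alpha=\bar\partial+\alpha$, where $\alpha\in A^{0,1}(\End F)$ is small and
$$\bar\partial^*\alpha=0,\qquad \bar\partial\alpha+\alpha\wedge\alpha=0.$$
The harmonic projection $h$ embeds this chart in a vector space, and $\alpha$ is a holomorphic function of $h(\alpha)$. From now on $\beta$ denotes the Euclidean form of any space $\C^M$.

\begin{pr}\label{pw}
Let $(Y,\Omega)$ be a compact balanced manifold, $P$ a compact manifold, and $\F$ a bundle on $P\times Y$ whose stable locus $P^\st$ is non-empty. Let $f:P^\st\to\M(Y)$ be the classifying map. Then $P^\st$ is Zariski open. Moreover, there are a smooth closed real $(1,1)$-form $\theta$ on $P$ and a smooth function $\varphi\leq0$ on $P^\st$ such that the form
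$$T:=\theta+\ddb\varphi$$
has the following property. For any local embedding $h$ of $\M(Y)$ in $\C^M$, the form $T$ is locally bounded above and below by positive multiples of $(h\circ f)^*\beta$.
\end{pr}

In particular $T\geq0$ and $\ker T=\ker df$.

\medskip
\pf The first claim is \cite[Theorem 1.3]{Te1}. The construction of $T$ is that of \cite[section 3.1]{Te1}. We recall it to check that only $d\Omega=0$ is used.

Fix a metric $K$ on $\F$. By the theorem of Li and Yau \cite{LY}, over $P^\st$ there is a unique metric $K'$ with $\det K'=\det K$ whose trace-free curvature satisfies $F^0_{K'}\wedge\Omega=0$ on each fibre. It is smooth by the implicit function theorem. Put
$$\theta_0=\int_Y{\rm Tr}(F_K^0\wedge F_K^0)\wedge\Omega,\qquad T_0=\int_Y{\rm Tr}(F_{K'}^0\wedge F_{K'}^0)\wedge\Omega .$$
As $\Omega$ is closed, $\theta_0$ is closed, and the Bott-Chern transgression formula gives $T_0=\theta_0+\ddb\varphi$. Here $\varphi$ is the fibrewise Donaldson functional $M(K,K')$.

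On a fibre write $K'=Ke^S$. By Stokes' formula, again using $d\Omega=0$, the second derivative of $t\mapsto M(K,Ke^{tS})$ is a positive multiple of $\|\bar\partial S\|^2_{Ke^{tS}}$. This convex function vanishes at $t=0$ and is critical at $t=1$, so $\varphi\leq0$.

For $v\in T^{1,0}P^\st$, the $(0,1)$-form $a_v=\iota_vF^0_{K'}$ on $Y$ represents the trace-free part of the Kodaira-Spencer class $\kappa(v)$. The Hermite-Einstein equation has two consequences. First, $T_0(v,\bar v)$ is a positive constant times $i\|a_v\|^2$. Second, by the Bianchi identity, $\partial_{K'}a_v\wedge\Omega=0$. Since $d\Omega=0$, the latter means that $a_v$ is orthogonal to the $\bar\partial$-exact forms.

Let $\theta$ be the sum of $\theta_0$ and the pull-back, under the determinant map $P\to{\rm Pic}(Y)$, of a translation invariant K\"ahler form. This accounts for the trace of $\kappa(v)$. So $T$ is locally comparable with the square of the quotient $L^2$-norm of $\kappa$.

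Near a given point of $P^\st$, write the family as $\bar\partial_\alpha$ in the chart described above. Then $\kappa(v)$ is the class of $a=\partial_v\alpha$, and $\|a\|$ is comparable with $|h(a)|$. It remains to bound the quotient norm from below. Let $\xi\in A^0(\End F)$ be orthogonal to the identity. Then $\|\xi\|\leq C\|\bar\partial\xi\|$ by simplicity, and $a\perp\bar\partial\xi$. For small $\alpha$ this gives
$$\|a+\bar\partial_\alpha\xi\|\geq\big(\|a\|^2+\|\bar\partial\xi\|^2\big)^{1/2}-C'\|\alpha\|_\infty\|\bar\partial\xi\|\geq\tfrac12\|a\| .$$
Finally, any two local embeddings of $\M(Y)$ factor through each other, so the conclusion does not depend on $h$.
\qed

\subsection{A positive current on the space of isomorphism classes}

\begin{pr}\label{var}
If $X$ is compact and $Y$ is compact and balanced, every bundle $\E$ on $X\times Y$ has a variation map.
\end{pr}

\pf The spaces $\Hom(\E_x,\E_{x'})$ are the fibres of a linear space over $X\times X$, whose projectivization is compact. All the $\E_x$ have the same degree, so the determinant of a morphism $\E_x\to\E_{x'}$ vanishes either identically or nowhere. The isomorphisms therefore form a Zariski open subset. By the Chevalley-Remmert theorem, the relation $\E_x\simeq\E_{x'}$ is a constructible subset of $X\times X$.

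Among the irreducible components of its closure which dominate the first factor, take the union $\Gamma$ of those of maximal dimension. For $x$ in a dense Zariski open set $U$, the fibre $\Gamma_x$ is the reduced cycle formed by the top-dimensional components of the closure of the class of $x$. This class contains a dense Zariski open subset of $\Gamma_x$. So for $x,x'\in U$ we have $\Gamma_x=\Gamma_{x'}$ if and only if $\E_x\simeq\E_{x'}$.

By geometric flattening, $x\mapsto\Gamma_x$ is a meromorphic map from $X$ onto a compact subspace of the cycle space of $X$ \cite{BM}. Resolve this map, take its Stein factorization, desingularize the target, and shrink $U$.
\qed

\medskip
\pf (of Theorem \ref{general}) We may assume $\dim B>0$. After pulling $\E$ back to a modification of $X$, we may also assume that $q$ is holomorphic. Let $B^\circ$ be its set of regular values, and shrink $U$ so that $q(U)\subset B^\circ$.

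Apply Theorem \ref{stab}, and then Proposition \ref{pw} to the family $(\E_{x,\ell})$ on $P\times\tilde Y$. We obtain the map $f:P^\st\to\M(\tilde Y)$ and the form $T$. Let $H$ be a Chern form of a relatively ample line bundle on $P$ which is positive on the fibres of $\pi$. Let $p$ be the maximal rank of $T$ on the vertical tangent spaces of $P^\st$. By Theorem \ref{image} in the appendix,
\begin{equation}\label{R}
R:=\pi_*\big({\bf 1}_{P^\st}\,T^{p+1}\wedge H^{d-p}\big)
\end{equation}
is a closed $(1,1)$-current on $X$ with $L^1$ coefficients.

\medskip
\noindent Step 1. {\it $R$ is positive.} For almost every $x$ we have $R_x=\int_{P_x^\st}Q_z\,H^d$, where $Q_z$ is a Hermitian form on $T_xX$ depending smoothly on $z\in P^\st$. For $v\neq0$, the sign of $Q_z(v)$ is that of the top degree form $T^{p+1}\wedge H^{d-p}$ on the space $W=d\pi_z^{-1}(\C v)$.

Let $V\subset W$ be the vertical hyperplane. If $T|_W$ has rank at most $p$, then $Q_z(v)=0$. Otherwise $\dim\ker(T|_W)\leq d-p$. Since $T\geq0$, this kernel contains $\ker(T|_V)$, whose dimension is at least $d-p$. The two kernels then coincide, and $H$ is positive on them, so $Q_z(v)>0$. We have shown:
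\begin{equation}\label{sign}
Q_z(v)\geq0,\quad\hbox{and}\quad Q_z(v)>0\iff {\rm rank}(df|_W)>p .
\end{equation}

\medskip
\noindent Step 2. {\it $R$ descends to $B$.} Let $F$ be the fibre of $q|_U$ through a point $x$. By Definition \ref{defvar} and (\ref{recover}), the manifolds $P^\st\cap\pi^{-1}(F)$ and $P^\st_x$ have the same image under $f$. As $f$ has rank at most $p$ on $P_x^\st$, this image has Hausdorff dimension at most $2p$ in every chart. So $f$ has rank at most $p$ on $P^\st\cap\pi^{-1}(F)$. By (\ref{sign}), $\ker dq\subset\ker Q_z$ for all $z\in P^\st$ lying over $U$.

In coordinates adapted to $q$, the current $R$ therefore involves only the differentials of the base variables. Since it is closed, its coefficients do not depend on the fibre variables. The fibres over $B^\circ$ are connected, so $R=q^*R_B$ over $B^\circ$, where $R_B$ is closed and positive with locally integrable coefficients.

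Put $n=\dim X$ and $k=\dim B$, and choose Hermitian metrics $\omega_X$ and $\omega_B$. Then
$$\int_{B^\circ}\Big(\int_{q^{-1}(b)}\omega_X^{n-k}\Big)R_B\wedge\omega_B^{k-1}=\int_XR\wedge q^*\omega_B^{k-1}\wedge\omega_X^{n-k}<\infty .$$
The inner integral has a positive lower bound, by Lelong's inequality. Hence the coefficients of $R_B$ are integrable on $B$. By the Skoda-El Mir theorem \cite[Chapter III]{De}, $R_B$ is closed on $B$.

\medskip
\noindent Step 3. {\it Strict positivity.} Let $G\subset P^\st\cap\pi^{-1}(U)$ be the dense open set on which $df$ has maximal rank and its vertical restriction has rank $p$. On $G$, the kernel of $df$ is tangent to the fibres of $f$. By (\ref{recover}) and Definition \ref{defvar}, the map $q\circ\pi$ takes only finitely many values on each such fibre. Hence $\ker df\subset\ker d(q\circ\pi)$ on $G$.

If $z\in G$ and $dq(v)\neq0$, it follows that $\ker(df|_W)\subset V$. So $df|_W$ has rank $p+1$, and $Q_z(v)>0$. Together with Step 2 this gives $\ker Q_z=\ker dq$. By continuity, $Q_z\geq c\,q^*\omega_B$ locally on $G$, with $c>0$. Thus $R_B$ is locally bounded below by a Hermitian metric on the dense open set $q(\pi(G))$.

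\medskip
Finally, let $\dim B=2$. The current $R_B$ has no divisorial part, and $\int R_{B,\rm ac}^2>0$. By \cite[Corollary 5.4]{Te1} its class has positive square, so $B$ is K\"ahlerian.
\qed

\subsection{Families of simple bundles}

So far we have used only that $P^\st$ is non-empty. Theorem \ref{simple} depends on the fact that $P^\st$ meets every fibre of $\pi$.

Suppose that all the $\E_x$ are simple, and let $g:X\to\M(Y)$ be the classifying map. By (\ref{recover}), $f$ is injective on each $P_x^\st$. It is therefore an immersion at the general point of $P_x^\st$. In particular $p=d$, and $R=\pi_*({\bf 1}_{P^\st}T^{d+1})$.

\begin{lm}\label{lower}
Every point of $g(X)$ has an open neighbourhood $S$ in the reduction of $\M(Y)$ with an injective holomorphic map $a_0:S\to\C^M$ such that, locally on $g^{-1}(S)$,
$$R\geq c\,(a_0\circ g)^*\beta\qquad\hbox{with } c>0 .$$
\end{lm}

\pf Let $S$ be a neighbourhood of $g(x_0)$ which carries a locally universal family. Form the corresponding space $P_S\to S$ of elementary transformations. By Theorem \ref{stab}, the fibre over $g(x_0)$ contains a stable point $\ell_0$ at which the classifying map of this fibre is an immersion.

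Embed $\M(\tilde Y)$ in $\C^M$ near the image of $\ell_0$. We can arrange that the first $d$ coordinates give a chart $w$ of the fibre, centred at $\ell_0$. After shrinking $S$, a neighbourhood of $\ell_0$ in $P_S$ consists of stable points and takes the form $S\times\Delta$, where $\Delta$ is a polydisc. On this neighbourhood the classifying map becomes a holomorphic map
$$a:S\times\Delta\longrightarrow\C^M$$
whose first $d$ components are $w$. Write $a_w=a(\cdot,w)$. By (\ref{recover}), $a_0$ is injective.

Every point of $g^{-1}(S)$ has a neighbourhood $O$ over which $\E$ is induced from $S$. So $P^\st$ contains a copy of $O\times\Delta$, on which $f$ is given by $(x,w)\mapsto a(g(x),w)$. Shrink $O$, and take a smaller concentric polydisc $\Delta'$. By Proposition \ref{pw}, on $O\times\Delta'$ we have
$$T^{d+1}\geq c_1(f^*\beta)^{d+1}\geq c_1\,f^*\beta\wedge(w^*\beta)^d .$$
Since $T^{d+1}$ is positive everywhere, on $O$ we obtain
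$$R\geq c_1\int_{w\in\Delta'}(a_w\circ g)^*\beta\ (w^*\beta)^d\geq c\,(a_0\circ g)^*\beta .$$
The last step is the mean value inequality, applied to the plurisubharmonic functions $w\mapsto|d(a_w\circ g)(v)|^2$.
\qed

\medskip
\pf (of Theorem \ref{simple})

\medskip
\noindent Step 1. {\it The Stein factorization of $g$.} Points of $\M(Y)$ are closed, so the fibres of $g$ are compact analytic sets. We use the following theorem of Stein and Cartan \cite{Ca}. If the connected components of the fibres of a holomorphic map are compact, then the set of these components is a complex space, the quotient map is proper, and the given map factors holomorphically through it.

Apply this to $g^{-1}(S)\to S$ for all Hausdorff open sets $S\subset\M(Y)$. The quotients glue to give a factorization
$$X\stackrel{\sigma}{\longrightarrow}\bar X\stackrel{\bar g}{\longrightarrow}\M(Y).$$
Two distinct fibres of $\sigma$ have disjoint neighbourhoods in $X$. By local properness, these contain saturated neighbourhoods. So $\bar X$ is a compact Hausdorff complex space. The fibres of $\bar g$ are finite.

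Let $\nu:B\to\bar X$ be a projective resolution of singularities. Then $q=\nu^{-1}\circ\sigma$ is a variation map. We replace $X$ by a modification on which $q$ is holomorphic, and construct $R$ and $R_B$ as above.

\medskip
\noindent Step 2. {\it A K\"ahler current.} The following gluing is the one used to show that finite morphisms preserve K\"ahlerianity, compare \cite{Va}.

Fix $\bar x\in\bar X$, and choose $S$ and $a_0$ at $\bar g(\bar x)$ as in Lemma \ref{lower}. The map $b=a_0\circ\bar g$ has finite fibres. Hence it maps a small neighbourhood $O$ of $\bar x$ properly to a ball of $\C^M$. Let $z$ be an embedding of $O$ in a Euclidean space. Let $\chi$ be the pull-back by $b$ of a real cut-off function on the ball which equals $1$ near $b(\bar x)$.

The function $\chi^2|z|^2$ has compact support in $O$. By the Cauchy-Schwarz inequality, on this support
$$\ddb(\chi^2|z|^2)\geq\tfrac12\,\chi^2\,\ddb|z|^2-C\,b^*\beta .$$
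The preimage of the support in $X$ is compact. By Lemma \ref{lower}, the pull-back of $b^*\beta$ is bounded there by a multiple of $R$.

Choose finitely many such data $(\chi_j,z_j)$ so that the sets $\{\chi_j\neq0\}$ cover $\bar X$. Put
$$\psi=\sum\chi_j^2|z_j|^2,\qquad\bar\omega=\tfrac12\sum\chi_j^2\,\ddb|z_j|^2 .$$
For large $C$ we obtain
$$C R_B+\ddb(\psi\circ\nu)\geq\nu^*\bar\omega .$$
This holds first on $B^\circ$, and then on $B$, because all terms have $L^1$ coefficients.

The form $\nu^*\bar\omega$ is smooth and semipositive, with kernel $\ker d\nu$. Since $\nu$ is projective, there is a Chern form $\gamma$ on $B$ which is positive on $\ker d\nu$. For small $\varepsilon>0$ the form $\nu^*\bar\omega+\varepsilon\gamma$ is a Hermitian metric. It is dominated by the closed current $CR_B+\ddb(\psi\circ\nu)+\varepsilon\gamma$.

A compact complex manifold which carries such a K\"ahler current is bimeromorphic to a K\"ahler manifold, by the theorem of Demailly and P\u aun \cite[Theorem 3.4]{DP}. Replace $B$ by this K\"ahler manifold.
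\qed

\medskip
\pf (of Corollary \ref{subspace}) Let $Z$ be a compact subspace and $\tilde Z\to Z$ a resolution. Locally on $\tilde Z$ there are families $\F_j$ inducing the map to $\M(Y)$. They are locally isomorphic, by isomorphisms which are unique up to invertible functions.

Fix $y_0\in Y$. The bundles $\P(\F_j|_{y_0})$ glue to a projective bundle $X\to\tilde Z$. Scalars act trivially on $\F_j\otimes\O(1)$, so these bundles glue to a family on $X\times Y$. Its classifying map has the same fibres as the surjection $X\to Z$. This surjection therefore factors through $\bar X$, which belongs to $\mathcal C$ by the proof above. The class $\mathcal C$ is stable under holomorphic images \cite{Fu}, \cite{Va}.
\qed

\subsection{Remarks and open problems}\label{remarks}

We expect the simplicity assumption in Theorem \ref{simple} to be unnecessary.

\medskip
\noindent{\bf Conjecture:} The manifold $B$ in Theorem \ref{general} always belongs to $\mathcal C$.
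\medskip

By Theorem \ref{general}, this would follow from Boucksom's conjecture \cite{Bo} that a compact complex manifold with a closed positive current of positive volume belongs to $\mathcal C$. It holds whenever $B$ has the bounded mass property \cite{BGL}. That property is not automatic for compact complex manifolds \cite{XZ}.

Our argument stops at a non-simple bundle for a precise reason. Its automorphisms act non-trivially on $P_x$, so $T$ is degenerate along this fibre and the proof of Lemma \ref{lower} does not apply.

Teleman's Zariski openness theorem only requires the degree map to be a topological invariant. It would be interesting to know whether this weaker condition is sufficient in Theorem \ref{simple}.

\section{Families of bundles parameterized by a non-K\"ahlerian surface}

The passage from Theorem \ref{general} to Theorem \ref{answer} rests on the following lemma.

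\begin{lm}\label{generator}
Let $\E$ be a bundle on $X\times Y$ which has a variation map $q:X\dashrightarrow B$ with $\dim B\leq1$. Then there is a bundle $\B$ on $Y$ such that $\E_x$ is a quotient of $\B$ for all $x$ in a dense Zariski open set.
\end{lm}

\pf If $B$ is a point, take for $\B$ the general member of the family.

Let $B$ be a curve. We may assume that $q$ is holomorphic on $X$ and submersive on $U$. For $b\in q(U)$, let $\E_b$ denote the corresponding bundle on $Y$. The map $q$ need not have a multisection, so we will construct a family over a compact curve by gluing.

The set $B\setminus q(U)$ consists of finitely many points $b_j$. For each of them choose a holomorphic disc in $X$ whose centre lies over $b_j$ and whose other points lie in $U$. Let $e_j$ be its ramification index over $b_j$. Choose a finite cover $B'\to B$ all of whose ramification indices over $b_j$ are divisible by $e_j$.

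The map $B'\to B$ lifts locally to $X$. So $B'$ is covered by finitely many discs, each carrying a family whose member at $b'$ is isomorphic to $\E_b$ whenever $b'$ lies over a point $b\in q(U)$. Call a family with this property {\it adapted}.

Suppose that $\F_1$ and $\F_2$ are adapted families over an open set $W_1$ and a disc $W_2$. The direct image of ${\mathcal H}om(\F_1,\F_2)$ is a coherent sheaf on the Stein manifold $W_1\cap W_2$. It commutes with base change outside a discrete set. By Cartan's Theorem B, it has a section which is an isomorphism at one point of each component. This section is then an isomorphism outside a closed discrete subset $\Sigma$ of $W_1\cap W_2$.

Let $W_1'\Subset W_1$ be open. Then $\Sigma\cap W_1'$ is closed in $W_2$. The section glues $\F_1|_{W_1'}$ to the restriction of $\F_2$ to $W_2\setminus(\Sigma\cap W_1')$. The result is an adapted family over $W_1'\cup W_2$. Adding the discs one at a time, and shrinking slightly at each step, we obtain an adapted family $\F$ on $B'\times Y$.

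Let $\L$ be a line bundle of large degree on $B'$. Then $\B=[p_Y]_*(\F\otimes p_{B'}^*\L)$ is locally free, and $p_Y^*\B\to\F\otimes p_{B'}^*\L$ is surjective. Restrict this morphism to $\{b'\}\times Y$.
\qed

\medskip
\pf (of Theorem \ref{answer}) We first find a bundle $\B$ on $Y$ such that the general $\E_x$ is a quotient of a sum of copies of $\B$. In case (1), take a sufficiently negative line bundle.

In the other cases, let $q:X\dashrightarrow B$ be a variation map. In case (2), if $\dim B=2$, then $q$ is bimeromorphic and $B$ is K\"ahlerian by Theorem \ref{general}. This is impossible since $b_1(X)$ is odd. In case (3), if $\dim B>0$, then (\ref{R}) is a non-zero closed positive current with $L^1$ coefficients on a modification of $X$. Its direct image on $X$ is non-zero, which is excluded. So Lemma \ref{generator} applies in both cases.

Now put $\A=[p_X]_*(p_Y^*\B^\vee\otimes\E)$. On a dense Zariski open set this sheaf is locally free with fibres $\Hom(\B,\E_x)$. Hence the evaluation morphism $\A\boxtimes\B\to\E$ is surjective over $U\times Y$, for a dense Zariski open set $U$.
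\qed

\medskip
The coherent sheaves on $X$ modulo torsion sheaves form an abelian category in which every object has finite length. Its simple objects are represented by the {\it irreducible} reflexive sheaves, i.e. those without subsheaves of intermediate rank. Two torsion-free sheaves are isomorphic in this category when they contain a common subsheaf of full rank.

\begin{co}\label{factors}
In the situation of Theorem \ref{answer}, the composition factors modulo torsion of all the bundles $\E^y$ belong to one finite list. If $X$ has no divisors, then only finitely many isomorphism classes of irreducible bundles occur among the $\E^y$.
\end{co}

\pf Modulo torsion, each $\E^y$ is a quotient of a sum of copies of $\A$. The first claim follows from the Jordan-H\"older theorem. If $X$ has no divisors, two reflexive sheaves which are isomorphic modulo torsion are isomorphic outside codimension 2, hence isomorphic.
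\qed

\medskip
Combining our two main results, we can also remove the assumption on the parameter space.

\begin{co}
Let $X$ be a compact balanced manifold without non-zero closed positive $(1,1)$-currents, for instance a compact balanced manifold with $b_2=0$. Then every compact subspace of $\M(X)$ contains only finitely many irreducible bundles.
\end{co}

\pf By Corollary \ref{subspace}, such a subspace has a K\"ahler resolution $\tilde Z$. The projective bundle over $\tilde Z$ constructed in the proof of that corollary is K\"ahler, and it carries a family containing all the bundles in question. Since $X$ has no divisors, Corollary \ref{factors} applies.
\qed

\section{Appendix. Direct images of powers of a positive current}

The next result is independent of bundle theory. It holds without a K\"ahler metric because a $(1,1)$-current on the base can be tested against a Gauduchon metric.

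\begin{thry}\label{image}
Let $\pi:P\to X$ be a holomorphic submersion of compact complex manifolds, of fibre dimension $d$. Let $H$ be a closed real $(1,1)$-form on $P$ which is positive on the fibres. Let $P^\circ\subset P$ be a dense Zariski open set. Suppose that
$$T=\theta+\ddb\varphi\geq0\quad\hbox{on }P^\circ,$$
where $\theta$ is smooth and closed on $P$, and $\varphi\leq0$ is smooth on $P^\circ$. Then, for $0\leq p\leq d$, the integrals
$$\langle R,\xi\rangle=\int_{P^\circ}T^{p+1}\wedge H^{d-p}\wedge\pi^*\xi$$
converge absolutely and define a closed $(1,1)$-current $R$ on $X$ with $L^1$ coefficients.
\end{thry}

\pf Put $n=\dim X$, and let $\omega$ be the pull-back to $P$ of a Gauduchon metric on $X$. Thus
\begin{equation}\label{gaud}
\partial\bar\partial\omega^{n-1}=0,\qquad d\omega^n=0,\qquad\omega^{n+1}=0 .
\end{equation}
Choose a quasi-plurisubharmonic function $\lambda\leq0$ on $P$ which is smooth on $P^\circ$ and tends to $-\infty$ along $P\setminus P^\circ$ \cite[Lemma 2.1]{DP}. Put $u=\varphi+\lambda$.

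For suitable constants $A,A'>0$, the form $\Theta=A'H+A\omega$ is a Hermitian metric on $P$, so large that $\ddb\lambda-\theta\geq-\frac12\Theta$. Then, on $P^\circ$,
$$S:=\Theta+\ddb u\geq T+\tfrac12\Theta .$$

Let $\chi_k$ be a smooth convex function with $0\leq\chi_k'\leq1$, equal to the identity on $[-2k,\infty)$, and equal to $-3k$ near $-\infty$. Then $u_k=\chi_k(u)$ is smooth on $P$, and $-3k\leq u_k\leq0$. Put
$$\sigma_k=A'H+\ddb u_k,\qquad S_k=\sigma_k+A\omega .$$
The form $\sigma_k$ is closed. We have $S_k\geq\frac12\Theta$ everywhere, and $S_k=S$ on $\{u>-2k\}$. All constants below are independent of $k$.

\medskip
\noindent Step 1. {\it Convergence.} By (\ref{gaud}) and Stokes' formula, the integral
\begin{equation}\label{mass}
\int_PS_k^{d+1}\wedge\omega^{n-1}=\int_P\sigma_k^{d+1}\wedge\omega^{n-1}+(d+1)A\int_P\sigma_k^{d}\wedge\omega^{n}
\end{equation}
does not depend on $k$. Hence
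\begin{equation}\label{finite}
\int_{P^\circ}S^{d+1}\wedge\omega^{n-1}<\infty .
\end{equation}

Both $T$ and $H$ are differences of semipositive forms bounded by $CS$. The product of $d+1$ such forms with $\pi^*\xi$, where $\xi$ has type $(n-1,n-1)$, is bounded pointwise by $C|\xi|\,S^{d+1}\wedge\omega^{n-1}$. So the integrals defining $R$ converge absolutely, and $R$ has $L^1$ coefficients by Fubini's theorem.

The same pointwise bound holds for products of $H$ and $\sigma_k$, with $S_k$ in place of $S$. If $n\leq1$ the proof is complete, so let $n\geq2$.

\medskip
\noindent Step 2. {\it A gradient estimate.} Expand $S_k^{d+2}\wedge\omega^{n-2}$ in powers of $\omega$. By (\ref{gaud}), only the integral of $\sigma_k^{d+2}\wedge\omega^{n-2}$ depends on $k$. Integrating by parts and using (\ref{mass}), we find
$$\int_PS_k^{d+2}\wedge\omega^{n-2}={\rm const}+\sum_{j=0}^{d+1}\int_Pu_k\,\sigma_k^j\wedge(A'H)^{d+1-j}\wedge\ddb\omega^{n-2}=O(k).$$
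In the same way,
$$\int_P\ddb(u_k^2)\wedge S_k^{d+1}\wedge\omega^{n-2}=\int_Pu_k^2\,\sigma_k^{d+1}\wedge\ddb\omega^{n-2}=O(k^2).$$
Now
$$2\,i\partial u_k\wedge\bar\partial u_k=\ddb(u_k^2)-2u_k\,\ddb u_k\leq\ddb(u_k^2)+6kS_k .$$
Therefore
\begin{equation}\label{gradient}
\int_{\{u>-2k\}}i\partial u\wedge\bar\partial u\wedge S^{d+1}\wedge\omega^{n-2}\leq Ck^2 .
\end{equation}

\medskip
\noindent Step 3. {\it Closedness.} Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Then $\zeta_k=\zeta(u/k)$ has compact support in $P^\circ$, and $\zeta_k\to1$ there. For a form $\xi$ of type $(n-2,n-1)$ on $X$, Stokes' formula gives
$$\langle R,\partial\xi\rangle=-\lim_{k\to\infty}\int_{P^\circ}\partial\zeta_k\wedge T^{p+1}\wedge H^{d-p}\wedge\pi^*\xi .$$

Using a partition of unity, write $\xi$ as a finite sum of forms $\bar\eta\wedge\gamma$, where $\eta$ has type $(1,0)$ and $\gamma$ is strongly positive of type $(n-2,n-2)$. Write $H$ as a difference of semipositive forms bounded by $CS$. By the Cauchy-Schwarz inequality, the modulus of the $k$-th integral is at most
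$$\frac Ck\Big(\int_{\{u>-2k\}}i\partial u\wedge\bar\partial u\wedge S^{d+1}\wedge\omega^{n-2}\Big)^{1/2}\Big(\int_{P^\circ\cap\{u<-k\}}S^{d+1}\wedge\omega^{n-1}\Big)^{1/2}.$$
By (\ref{gradient}), the product of the first two factors is bounded. By (\ref{finite}), the last factor tends to $0$. So $\partial R=0$, and since $R$ is real, $dR=0$.
\qed

\end{document}
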